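\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Col}{Col}
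\DeclareMathOperator{\tp}{tp}

\title[Reflection at successors of singulars]{Reflection at Every Successor of a Singular Cardinal of Countable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle $\Delta_{\sigma,\la}$ of Magidor and Shelah combines stationary reflection with a form of Chang's Conjecture. They obtained it for $\sigma=\aleph_{\w^2}$ and $\la=\sigma^+$, and for all regular $\la>\sigma$ when $\sigma$ is the first fixed point of the aleph function. From a Vop\v{e}nka cardinal, we build a model in which $\Delta_{\aleph_{\w^2},\nu^+}$ holds for every $\nu\geq\aleph_{\w^2}$ of countable cofinality. The cardinal $\aleph_{\w^2}$ is the least possible. In this model each such $\nu$ satisfies $(\nu^+,\nu)\chang(\aleph_{\w\cdot m+1},\aleph_{\w\cdot m})$ for infinitely many $m<\w$. The main new tool extends a pigeonhole argument of Golshani, Hayut and Adkisson from bounded segments of singular cardinals to a closed unbounded class.
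\end{abstract}

\maketitle

\section{Introduction}

Chang's Conjecture $(\nu^+,\nu)\chang(\mu^+,\mu)$ is a two-cardinal form of the L\"owenheim--Skolem theorem. It asserts that every structure on $\nu^+$ in a countable language has an elementary substructure $X$ with $|X|=\mu^+$ and $|X\cap\nu|=\mu$. Magidor and Shelah \cite{MS} isolated a related principle $\Delta_{\sigma,\la}$, in which a substructure of size below $\sigma$ must also reflect a given stationary subset of $\la$. If $\sigma$ is supercompact, this holds for every regular $\la>\sigma$. It is the source of their compactness theorems for almost free groups and for transversals.

A natural goal is to obtain these principles with small targets at all cardinals simultaneously. Eskew and Hayut \cite{EH1} achieved this for Chang's Conjecture when $\nu$ is regular. Singular $\nu$ are much harder. Levinski, Magidor and Shelah \cite{LMS} proved the consistency of $(\aleph_{\w+1},\aleph_\w)\chang(\aleph_1,\aleph_0)$. Eskew and Hayut \cite{EH2} obtained Chang's Conjecture between all pairs of limit cardinals below $\aleph_{\w^\w}$, and with a fixed target along any countable initial segment of the cardinals. They asked whether such results can be made global.

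For $\Delta$, Magidor and Shelah gave two models. In the first, $\Delta_{\sigma,\sigma^+}$ holds for $\sigma=\aleph_{\w^2}$; this construction was developed further in \cite{FM,FH}. In the second, $\Delta_{\sigma,\la}$ holds for all regular $\la>\sigma$, but $\sigma$ is the first fixed point of the aleph function. Shelah \cite{Sh} later obtained a different compactness property for abelian groups of all sizes at $\aleph_{\w_1\cdot\w}$.

So the theorems with targets below $\aleph_{\w^2}$ reach only countably many singular cardinals, and those reaching all of them have much larger targets. In this paper we close this gap for singular cardinals of countable cofinality.

\begin{thm}\label{thm:main}
Assume GCH, and let $\Lambda$ be a Vop\v{e}nka cardinal. There is a generic extension in which $\Lambda$ is inaccessible and $\Delta_{\aleph_{\w^2},\nu^+}$ holds for every cardinal $\nu$ of countable cofinality with $\aleph_{\w^2}\leq\nu<\Lambda$. The reflecting subalgebras can be chosen with order type $\aleph_{\w\cdot m+1}$ for some $m<\w$.
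\end{thm}

No smaller uncountable cardinal can replace $\aleph_{\w^2}$ (Proposition \ref{prop:optimal}). Cutting the universe at $\Lambda$ gives the following.

\begin{cor}\label{cor:main}
If a Vop\v{e}nka cardinal is consistent, then so is the conjunction of the following statements.
\begin{enumerate}
\item For every $\nu\geq\aleph_{\w^2}$ of countable cofinality, there are infinitely many $m<\w$ such that $(\nu^+,\nu)\chang(\aleph_{\w\cdot m+1},\aleph_{\w\cdot m})$.
\item If a family of countable sets has more members than its union has points, then so does some subfamily of size less than $\aleph_{\w^2}$.
\end{enumerate}
\end{cor}

This does not answer the questions of Eskew and Hayut in their strongest form. Those ask for a single target, or for all pairs, whereas our targets range over a countable set. We also prove nothing about uncountable cofinalities.

Our starting point is a method of Golshani and Hayut \cite{GH}, as extended by Adkisson \cite{Ad} to the strong and super tree properties. To each singular $\nu$ they attach a large product of collapses, which depends only on a ladder to $\nu$ and absorbs the final forcing. The desired property is verified in the extension by this product, for some value of a parameter. The parameter is then stabilized along a closed set by the pigeonhole principle, and the property is pulled back to the final model. We follow this plan, with a new pigeonhole argument (Section \ref{s:types}) and a new way of pulling back (Section \ref{s:main}).

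\section{Preliminaries}

We begin with the principle of Magidor and Shelah.

\begin{defn}
Let $\sigma<\la$ be uncountable cardinals with $\la$ regular. The principle $\Delta_{\sigma,\la}$ states the following. For every stationary $S\subseteq\la\cap\cof(<\sigma)$ and every algebra on $\la$ with fewer than $\sigma$ operations, there is a subalgebra $X$ such that the order type of $X$ is a regular cardinal below $\sigma$ and $S\cap X$ is stationary in $\sup X$.
\end{defn}

\begin{fact}\cite{MS}\label{fact:MS}
If $\sigma$ is singular and $\Delta_{\sigma,\sigma^+}$ holds, then every almost free abelian group of size $\sigma^+$ is free. For each $m<\w$ there is an almost free non-free abelian group of size $\aleph_{\w\cdot m+1}$.
\end{fact}

\begin{prop}\label{prop:optimal}
If $\w<\sigma<\aleph_{\w^2}$, then $\Delta_{\sigma,\nu^+}$ fails for some $\nu\geq\sigma$ of countable cofinality.
\end{prop}
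\begin{proof}
If $\sigma$ is singular, take $\nu=\sigma$ and apply Fact \ref{fact:MS}. If $\sigma=\eta^+$, use an algebra with a constant for each ordinal $\leq\eta$.
\end{proof}

A poset is $\mu$-closed if descending sequences of length less than $\mu$ have lower bounds. We write $\Col(\mu,\theta)$ for the poset of functions from ordinals below $\mu$ into $\theta$. Products have full support unless we say otherwise. Two posets are \emph{equivalent} if their Boolean completions are isomorphic; products of equivalent posets are equivalent. We use Easton's Lemma freely.

\begin{fact}\cite[Section 14]{Cu}\label{fact:absorb}
Let $\mu$ be regular and $\theta=\theta^{<\mu}\geq\mu$. If $\PP$ is $\mu$-closed and $|\PP|\leq\theta$, then $\PP\times\Col(\mu,\theta)$ is equivalent to $\Col(\mu,\theta)$.
\end{fact}

Call a normal measure $U$ on $\ka$ \emph{$\la$-supercompact} if $U=\{A\subseteq\ka\mid\ka\in j(A)\}$ for some $\la$-supercompactness embedding $j$ with critical point $\ka$.

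\begin{lemma}\label{lem:measure}
Suppose that $2^\ka=\ka^+$, and that $\PP$ is weakly homogeneous, is $\ka^{++}$-closed, and forces that $\ka$ is $\la$-supercompact. Then there is a normal measure $U$ on $\ka$ which $\PP$ forces to be $\la$-supercompact.
\end{lemma}
\begin{proof}
The extension contains such a measure $U$. It lies in the ground model by closure, and homogeneity shows that every condition forces the statement about $U$.
\end{proof}

We use the following characterization of Vop\v{e}nka cardinals; see \cite[Section 24]{Ka}.

\begin{defn}
An inaccessible $\Lambda$ is \emph{Vop\v{e}nka} if for every $A\subseteq V_\Lambda$ there is $\chi<\Lambda$ which is \emph{$A$-extendible}. This means that for each $\beta\in(\chi,\Lambda)$ there are $\beta'<\Lambda$ and an elementary embedding
\[j\colon(V_\beta,\in,A\cap V_\beta)\to(V_{\beta'},\in,A\cap V_{\beta'})\]
with critical point $\chi$ and $j(\chi)>\beta$.
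\end{defn}

Such a $\Lambda$ is Mahlo, and unboundedly many cardinals are supercompact in $V_\Lambda$. It remains Vop\v{e}nka after the standard forcing of GCH \cite{BT}.

Finally, we need a lemma that covers both products of collapses and diagonal Prikry forcing.

\begin{defn}
Let $\langle\mu_n\mid n<\w\rangle$ be an increasing sequence of uncountable regular cardinals. For each $n$, let $\BB_n$ be a poset with $|\BB_n|<\mu_{n+1}$, and let $\DD_n\subseteq\BB_n$ be a $\mu_n$-closed, upward closed suborder containing the greatest element. The associated \emph{graded product} is
\[\BB=\Big\{p\in\prod_n\BB_n\ \Big|\ p(n)\in\DD_n\text{ for all but finitely many }n\Big\},\]
ordered coordinatewise. We let $\DD=\prod_n\DD_n$.
\end{defn}

We allow $\BB_n=\DD_n$, so $\DD$ is itself a graded product. Subscripts as in $\BB_{<k}$ and $p_{\geq k}$ denote restrictions. Say that $p$ is \emph{eventually below} $q$ if $p(n)\leq q(n)$ for all large $n$, and let $\DD/\fin$ be the quotient of $\DD$ by this preorder. Each $p\in\BB$ determines an element $[p]$ of $\DD/\fin$. The map $p\mapsto[p]$ is a projection from $\BB$, and likewise from each $\DD_{\geq k}$.

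Let $\dot x$ be a $\BB$-name for an ordinal. A condition $q\in\DD_{\geq m}$ \emph{reduces} $\dot x$ if the following holds for all $k\geq m$ and $u\in\BB_{<k}$: if $u\cat r$ decides $\dot x$ for some $r\leq q_{\geq k}$ in $\DD_{\geq k}$, then $u\cat q_{\geq k}$ decides $\dot x$.

\begin{lemma}\label{lem:graded}
Let $\BB$ be a graded product and $\sigma=\sup_n\mu_n$.
\begin{enumerate}
\item The conditions reducing a given name are dense and open in $\DD_{\geq m}$.
\item Let $G$ be $\BB$-generic, and let $H$ be the induced generic for $\DD/\fin$. Then $\sigma^+$ is regular in $V[G]$, and every club of $\sigma^+$ in $V[G]$ contains a club from $V[H]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Openness is clear. For density, start with $q$ and treat each $k\geq m$ in turn. Run through the elements $u$ of $\BB_{<k}$, extending $q_{\geq k}$ so that $u\cat q_{\geq k}$ decides $\dot x$ whenever this is possible. There are fewer than $\mu_k$ steps, and $\DD_{\geq k}$ is $\mu_k$-closed. Each coordinate is altered for only finitely many $k$, so the construction has a limit.

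(2) Since $\DD/\fin$ is a projection of each $\DD_{\geq k}$, it adds no sequences of length less than $\sigma$. So $\sigma^+$ is regular in $V[H]$. It now suffices to bound each $f\colon\sigma^+\to\sigma^+$ of $V[G]$ pointwise by a function in $V[H]$.

Let $\dot f$ be a name for $f$. If $q\in\DD$ reduces $\dot f(\beta)$, then the conditions $u\cat q_{\geq k}$ decide at most $\sigma$ values for $\dot f(\beta)$. Let $b(\beta,q)<\sigma^+$ bound them. By (1), there is such a $q$ with $[q]\in H$. For any such $q$, some $r\in G$ decides $\dot f(\beta)$ and is eventually below $q$, and so $f(\beta)\leq b(\beta,q)$. Hence $\beta\mapsto\min\{b(\beta,q)\mid[q]\in H\}$ is as required.
\end{proof}

\section{A club of singular cardinals with few types}\label{s:types}

The pigeonhole argument of \cite{GH,Ad} finds a stationary set of singular cardinals sharing one value of a parameter, and then a closed set of a prescribed length through it. The second step limits the length: a stationary set of points of countable cofinality need not contain a closed copy of $\w_1$.

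We avoid this limit by allowing more than one value. There is a fixed cardinal $\rho$ such that, however large the space of parameters is, $\rho$ values suffice along a generic club. Collapsing $\rho$ will leave only countably many values. The collapse also gives countable cofinality to every ordinal of cofinality below $\rho$, so we must control all of those points too.

Throughout this section, assume GCH and let $\Lambda$ be Vop\v{e}nka.

\begin{defn}
Let $\alpha<\Lambda$, and let $a$ be a nonempty bounded subset of $(\alpha,\Lambda)$. Let $\hat a$ be the least inaccessible above $\sup a$. The \emph{type of $a$ over $\alpha$} is
\[\tp_\alpha(a)=\{(\varphi,x)\mid x\in V_\alpha\text{ and }V_{\hat a}\models\varphi(a,x)\}.\]
\end{defn}

Note that $\tp_\alpha(a)$ determines $\tp_{\alpha'}(a)$ for $\alpha'<\alpha$.

\begin{defn}
Let $\rho,\alpha<\Lambda$, and let $\TT$ be a set of types over $\alpha$. The poset $\Sh(\rho,\alpha,\TT)$ consists of the nonempty closed bounded sets $c\subseteq(\alpha,\Lambda)$ of limit cardinals with the following property. For each limit point $\nu$ of $c$ with $\cf(\nu)<\rho$, there is $a\subseteq c\cap\nu$, cofinal in $\nu$ and of order type $\cf(\nu)$, with $\tp_\alpha(a)\in\TT$. The order is end-extension.
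\end{defn}

Any larger limit cardinal can be added to a condition, so this poset adds a club in $\Lambda$.

\begin{thm}\label{thm:types}
There is a singular cardinal $\rho<\Lambda$ with the following property. For every $\alpha<\Lambda$ there is a set $\TT$ of at most $\rho$ types over $\alpha$ such that $\Sh(\rho,\alpha,\TT)$ adds no sequences of ordinals of length less than $\Lambda$.
\end{thm}
\begin{proof}
Let $E\subseteq\Lambda$ be a club and let $\chi,\gamma<\Lambda$. Call an elementary embedding $j\colon V_\beta\to V_{\beta'}$ a \emph{$(\chi,E,\gamma)$-embedding} if:
\begin{itemize}
\item $\gamma<\beta<\beta'<\Lambda$, and $\beta$ is an inaccessible limit of inaccessibles;
\item $j$ has critical point $\chi$, and $j(\chi)>\beta$;
\item the set of inaccessible $\delta\in(\chi,\beta)$ with $j(\delta)\in E$ has order type greater than $\gamma$.
\end{itemize}
Such a $j$ is also a $(\chi,E',\gamma')$-embedding whenever $E'\supseteq E$ and $\gamma'\leq\gamma$.

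\begin{claim}
There is $\chi<\Lambda$ such that $(\chi,E,\gamma)$-embeddings exist for all $E$ and $\gamma$.
\end{claim}
\begin{proof}
Otherwise, choose a counterexample $(E_\chi,\gamma_\chi)$ for each $\chi$. Let $E$ be the diagonal intersection of the $E_\chi$, and let $\chi$ be $E$-extendible. Since $\Lambda$ is Mahlo, we can choose an inaccessible limit of inaccessibles $\beta>\gamma_\chi$ such that the inaccessibles in $E\cap(\chi,\beta)$ have order type greater than $\gamma_\chi$. An embedding witnessing $E$-extendibility at $\beta$ sends each of these into $E\setminus(\chi+1)\subseteq E_\chi$. This contradicts the choice of $(E_\chi,\gamma_\chi)$.
\end{proof}

Fix this $\chi$, and let $\rho=\chi^{+\w}$. Now let $\alpha<\Lambda$ be given. For a $(\chi,E,\gamma)$-embedding $j\colon V_\beta\to V_{\beta'}$ with $\gamma\geq\alpha$, let $B_j$ be the set of limit cardinals in $(\chi,\beta)$. Define
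\[\TT_j=\{\tp_\alpha(j[a])\mid a\subseteq B_j\text{ has order type an infinite regular cardinal below }\rho\}.\]

\begin{claim}
$|\TT_j|\leq\rho$.
\end{claim}
\begin{proof}
Fix a regular $\theta<\rho$. For each increasing $u\colon\theta\to B_j$, define a function $F_u$ on the nonempty members of $\mathcal P_\chi(\theta)$ by
\[F_u(x)=\tp_\chi(u[x]).\]
This definition can be carried out in $V_\beta$, and $V_{\beta'}$ computes types correctly. Since $\theta<j(\chi)$, the set $j[\theta]$ lies in the domain of $j(F_u)$. By elementarity,
\[j(F_u)(j[\theta])=\tp_{j(\chi)}\big(j(u)[j[\theta]]\big)=\tp_{j(\chi)}\big(j[u[\theta]]\big).\]
As $\alpha<j(\chi)$, the function $F_u$ therefore determines $\tp_\alpha(j[u[\theta]])$. The number of possible functions $F_u$ is at most $(2^\chi)^{2^\theta}<\rho$, and there are only countably many infinite regular cardinals in $[\chi,\rho)$ and $\chi$ many below.
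\end{proof}

There are fewer than $\Lambda$ sets of types over $\alpha$. It follows that there is a single $\TT$, of size at most $\rho$, such that for all $E$ and all $\gamma\geq\alpha$ some $(\chi,E,\gamma)$-embedding $j$ has $\TT_j=\TT$. Indeed, if each candidate $\TT$ failed for some pair $(E_\TT,\gamma_\TT)$, we could intersect the clubs and take the supremum of the ordinals. Let $\Sh=\Sh(\rho,\alpha,\TT)$.

It remains to prove distributivity. The argument is in the style of Abraham and Shelah \cite{AS}: we follow the range of an embedding, and meet the dense sets inside its gaps.

Let $c\in\Sh$, let $\max c<\gamma<\Lambda$, and let $\langle D_\xi\mid\xi<\gamma\rangle$ be dense open sets. Let $E$ be a club of $\delta<\Lambda$ such that every condition bounded below $\delta$ has, in each $D_\xi$, an extension bounded below $\delta$. Take a $(\chi,E,\gamma)$-embedding $j$ with $\TT_j=\TT$. Let $\langle\delta_\xi\mid\xi\leq\gamma\rangle$ be an increasing sequence of inaccessibles in $(\chi,\beta)$ with $j(\delta_\xi)\in E$. Let $T$ be the closure of $j[B_j]$. Then $T$ lies above $\max c$. Since $j(\delta_\xi)$ is regular and larger than $\delta_\xi$,
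\[\max\big(T\cap j(\delta_\xi)\big)=\sup j[\delta_\xi]<j(\delta_\xi).\]

By recursion on $\xi\leq\gamma$, put
\[c'_\xi=c\cup\big(T\cap j(\delta_\xi)\big)\cup\bigcup_{\zeta<\xi}c_\zeta,\]
and for $\xi<\gamma$ choose $c_\xi\in D_\xi$ extending $c'_\xi$ with $\max c_\xi<j(\delta_\xi)$. We must check that $c'_\xi$ is a condition extending $c$ and each earlier $c_\zeta$.

The new part $c_\zeta\setminus c'_\zeta$ lies in the interval $(\sup j[\delta_\zeta],j(\delta_\zeta))$, which is disjoint from $T$ and whose right endpoint is in $j[B_j]$. So $c'_\xi$ end-extends $c$ and each $c_\zeta$. Moreover, each limit point $\nu$ of $c'_\xi$ is a limit point of $c$, of some $c_\zeta$, or of $j[B_j]$. In particular $c'_\xi$ is closed. In the first two cases, the required set $a$ is supplied by $c$ or $c_\zeta$. In the third case, if $\cf(\nu)<\rho$, take any cofinal subset of $j[B_j]\cap\nu$ of order type $\cf(\nu)$. Its type lies in $\TT_j=\TT$.

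Thus the recursion succeeds, and $c'_\gamma$ is an extension of $c$ lying in every $D_\xi$.
\end{proof}

\section{Reflection below $\aleph_{\w^2}$}\label{s:prikry}

In this section we describe the forcing that supplies the targets. It is a variant of the diagonal Prikry forcing of Magidor and Shelah \cite{MS}; see also \cite{FH}. The proof of Proposition \ref{prop:delta} is an adaptation of theirs. We include the details because we need the result for two values of $\nu$, in a form that shows exactly what is required of each measure.

Let $\langle\ka_n\mid n<\w\rangle$ be an increasing sequence of measurable cardinals with supremum $\sigma$. Assume that $2^{\ka_n}=\ka_n^+$ and $2^\sigma=\sigma^+$, and fix normal measures $U_n$ on $\ka_n$. Put $\mu_0=\w_1$ and $\mu_{n+1}=\ka_n^{++}$, and let
\[\CC_{>n}=\prod_{k>n}\Col(\mu_k,\ka_k^+).\]
Note that $\CC_{>n}$ does not depend on the measures. For inaccessible $\alpha\in(\mu_n,\ka_n)$, let
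\[\LL_n(\alpha)=\Col(\mu_n,\alpha)\times\Col(\alpha^{+\w\cdot2+2},\ka_n).\]

\begin{defn}
Let $\DD_n$ consist of the triples $(A,h,c)$ such that $A\in U_n$ is a set of inaccessibles above $\mu_n$, $h\in\prod_{\alpha\in A}\LL_n(\alpha)$, and $c\in\Col(\mu_n,\ka_n^+)$. A triple is extended by shrinking $A$, extending the remaining values of $h$, and extending $c$.

Let $\BB_n$ consist of $\DD_n$ together with all pairs $(\alpha,\ell)$ with $\ell\in\LL_n(\alpha)$. We put $(\alpha,\ell')\leq(\alpha,\ell)$ if $\ell'\leq\ell$, and $(\alpha,\ell)\leq(A,h,c)$ if $\alpha\in A$ and $\ell\leq h(\alpha)$. Let $\BB$ be the resulting graded product.
\end{defn}

The pairs are dense in $\BB_n$, so a generic chooses some $\alpha_n$ and a generic for $\LL_n(\alpha_n)$. The coordinate $c$ is discarded at that point. Its purpose is to make $\DD_n$ equivalent to $\Col(\mu_n,\ka_n^+)$, by Fact \ref{fact:absorb}. Thus $\DD_{>n}$ is equivalent to $\CC_{>n}$.

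\begin{lemma}\label{lem:prikry}
$\BB_{\geq m}$ adds no bounded subsets of $\mu_m$.
\end{lemma}
\begin{proof}
Say that $q\leq p$ is a \emph{direct} extension if $q$ has pairs at the same coordinates as $p$. On $\BB_{\geq m}$ the direct extension order is $\mu_m$-closed, so it suffices to decide each statement by a direct extension. For simplicity of notation let $m=0$.

This can be done in each single $\BB_k$. For a pair there is nothing to prove. For a triple $(A,h,c)$, extend each $h(\alpha)$ so that $(\alpha,h(\alpha))$ decides the statement, and shrink $A$ so that the decisions agree.

Now let $p\in\BB$, and let $\dot x$ name a truth value. We work below $p$. At the finitely many $k$ where $p(k)$ is a pair, replace both $\BB_k$ and $\DD_k$ by the cone below $p(k)$. Then $p\in\DD$, and we seek an extension in $\DD$ deciding $\dot x$.

Let $q\leq p$ in $\DD$ reduce $\dot x$. For $u\in\BB_{<k}$ and $e<2$, let $\psi_{u,e}$ be the following statement in the forcing language of $\BB_k$: some $b$ in the generic satisfies $u\cat b\cat q_{>k}\Vdash\dot x=e$. By closure, choose $q'(k)\leq q(k)$ in $\DD_k$ deciding all of these statements.

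Take $r\leq q'$ deciding $\dot x$, say as $e$. If $r\notin\DD$, let $k$ be the largest coordinate with $r(k)\notin\DD_k$, and put $u=r_{<k}$. Since $q$ reduces $\dot x$, we have $u\cat r(k)\cat q_{>k}\Vdash\dot x=e$. So $r(k)$ forces $\psi_{u,e}$, and hence so does $q'(k)$. It follows that $u\cat q'_{\geq k}\Vdash\dot x=e$. Repeating this finitely many times, we reach an extension of $q'$ in $\DD$ that decides $\dot x$.
\end{proof}

Let $G$ be $\BB$-generic. By the lemma, each bounded subset of $\sigma$ in $V[G]$ is added by a finite product $\prod_{n<m}\LL_n(\alpha_n)$. So the uncountable cardinals of $V[G]$ below $\sigma$ are $\mu_n$, the $\alpha_n^{+\xi}$ for $1\leq\xi\leq\w\cdot2+2$, and $\ka_n^+$, for $n<\w$. In particular $\sigma=\aleph_{\w^2}$, and both $\alpha_n^{+\w+1}$ and $\alpha_n^{+\w\cdot2+1}$ have the form $\aleph_{\w\cdot m+1}$. By Lemma \ref{lem:graded} and $|\BB|=\sigma^+$, all regular cardinals above $\sigma$ are preserved. Since the finite products are countably closed, no uncountable cofinality becomes countable.

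\begin{prop}\label{prop:delta}
Let $\nu$ be $\sigma$ or $\sigma^{+\w}$, assume that $\nu$ is a strong limit, and let $\la=\nu^+$. Suppose that for infinitely many $n$, the poset $\CC_{>n}$ forces that $U_n$ is $\la$-supercompact. Then $\BB$ forces $\Delta_{\sigma,\la}$, with subalgebras whose order types have the form $\aleph_{\w\cdot m+1}$.
\end{prop}
\begin{proof}
Let $p$ force that $\dot S\subseteq\la\cap\cof(<\sigma)$ is stationary, and that $\dot f_\iota\colon\la^{<\w}\to\la$, for $\iota<\eta$, are the operations of an algebra, where $\w\leq\eta<\sigma$. By closing under composition, we may assume that the subalgebra generated by a set $Z$ is $\{f_\iota(x)\mid\iota<\eta,\ x\in Z^{<\w}\}$. The elements of $\dot S$ have cofinality below $\sigma$ in $V$. So after shrinking $\dot S$, extending $p$ and increasing $\eta$, we may assume that they have cofinality at most $\eta$ in $V$. Let $N$ be the infinite set of $n$ as in the hypothesis with $\ka_n>\eta$.

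\begin{claim}
There are $n\in N$, a condition $u\in\BB_{\leq n}$ with $u(n)\in\DD_n$, and a $\DD_{>n}$-generic $K$, such that
\[S_u=\{\delta\mid\exists q\in K\ (u\cat q\leq p\text{ and }u\cat q\Vdash\delta\in\dot S)\}\]
is stationary in $V[K]$.
\end{claim}
\begin{proof}
Let $G\ni p$ be generic, and let $H$ be the induced generic for $\DD/\fin$. Let $S^*$ be the set of $\delta$ such that some $r\leq p$ with $[r]\in H$ forces $\delta\in\dot S$. Then $S^*\in V[H]$ and $S^*\supseteq\dot S^G$, so $S^*$ is stationary in $V[H]$.

Force over $V[H]$ to obtain a $\DD$-generic $K^*$ inducing $H$. Then $S^*$ remains stationary in $V[K^*]$. This follows from Lemma \ref{lem:graded} if $\la=\sigma^+$, and from $|\DD|<\la$ otherwise. If $[r]\in H$, then $r(n)\in\DD_n$ and $r_{>n}\in K^*_{>n}$ for all large $n$. So $S^*$ is covered by the $\sigma$ many sets $S_u$ defined from the filters $K^*_{>n}$, for $n\in N$ and $u\in\BB_{\leq n}$ with $u(n)\in\DD_n$. One of these is stationary in $V[K^*]$, and hence in $V[K^*_{>n}]$.
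\end{proof}

Fix such $n$, $u$ and $K$, and write $u(n)=(A,h,c)$. In $V[K]$ we have $\nu=\ka_n^{+\xi}$, where $\xi$ is $\w$ or $\w\cdot2$, and $U_n$ is $\la$-supercompact. In $V$, fix injections $e_\beta\colon\beta\to\nu$ for $\beta<\la$ and a sequence $\langle\nu_l\mid l<\w\rangle$ cofinal in $\nu$. Let $Y\in V$ be the set of partial functions from some $\BB_{<k}$ into some $\nu_l$. Since $\nu$ is a strong limit, $|Y|=\nu$.

Work in $V[K]$. For $\iota<\eta$ and $x\in\la^{<\w}$, choose $q^{\iota,x}\in K$ reducing $\dot f_\iota(x)$. For $k>n$, let $v^{\iota,x}_k$ be the partial function that sends $w\in\BB_{<k}$ to the value of $\dot f_\iota(x)$ decided by $w\cat q^{\iota,x}_{\geq k}$, if there is one. Let $b_\iota(x)<\la$ be a strict bound on all these values, for all $k$. For $\beta<\la$ and $l<\w$, let $F_{\iota,k,l}(x,\beta)\in Y$ be the restriction of $e_\beta\circ v^{\iota,x}_k$ to those $w$ at which it is defined and less than $\nu_l$. Each of these partial functions takes equal values at compatible conditions.

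Let $j\colon V[K]\to M$ witness that $U_n$ is $\la$-supercompact. In $M$, the set $j[\la]$ has order type $\ka_n^{+\xi+1}$ and is closed under each $j(b_\iota)$. On $j[\la]$, the functions $j(F_{\iota,k,l})$ take values in $j[Y]$, which has size $\ka_n^{+\xi}$. Since $S_u\subseteq\cof(<\ka_n)$, the set $j[S_u]$ is stationary in $\sup j[\la]$. So for $U_n$-almost all $\alpha$, and in particular for some $\alpha\in A$, there is $Z\subseteq\la$ such that:
\begin{enumerate}
\item $Z$ has order type $\bar\la=\alpha^{+\xi+1}$ and is closed under each $b_\iota$;
\item the functions $F_{\iota,k,l}$ together take at most $\alpha^{+\xi}$ values on arguments from $Z$;
\item $S_u\cap Z$ is stationary in $\sup Z$.
\end{enumerate}

Since $\DD_{>n}$ is $\ka_n^{++}$-closed, the sets $Z$ and $S_u\cap Z$ lie in $V$, and so do the restrictions of the above functions to $Z$. For the same reason there is $q\in K$ below $q^{\iota,x}$ for all $\iota<\eta$ and $x\in Z^{<\w}$, and below a witness to $\delta\in S_u$ for each $\delta\in S_u\cap Z$. Let
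\[r=u_{<n}\cat(\alpha,h(\alpha))\cat q.\]
Then $r\leq p$. Let $G\ni r$ be generic over $V$, and let $X$ be the subalgebra generated by $Z$ in $V[G]$. We show that $X$ is as required.

Below $r$, the forcing is the product of a poset of size $\alpha$, a $\bar\la^+$-closed poset of size $\ka_n$, and $\BB_{>n}$. By Lemma \ref{lem:prikry}, it preserves $\bar\la$ and its stationary subsets. So $S_u\cap Z$ is a subset of $\dot S^G\cap X$ which is stationary in $\sup Z$.

Let $x\in Z^{<\w}$ and $\iota<\eta$. Some extension of $r$ in $G$ decides $\dot f_\iota(x)$. As $q^{\iota,x}$ reduces this name, $f_\iota(x)=v^{\iota,x}_k(w)$ for some $k>n$ and some $w\in G_{<k}$. In particular $f_\iota(x)<b_\iota(x)$, so $\sup X=\sup Z$ by (1). If $f_\iota(x)<\beta\in Z$, then $e_\beta(f_\iota(x))=F_{\iota,k,l}(x,\beta)(w)$ for some $l$. Each function $F_{\iota,k,l}(x,\beta)$ takes at most one value on $G_{<k}$. So by (2), $|X\cap\beta|\leq\alpha^{+\xi}$ for every $\beta\in Z$. Therefore $X$ has order type $\bar\la$.
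\end{proof}

\section{Reflection at all singular cardinals of countable cofinality}\label{s:main}

We now prove Theorem \ref{thm:main}. Each measure $U_n$ will serve the singular cardinals of one type. Theorem \ref{thm:types} leaves only countably many types, so each can be served infinitely often.

One difficulty remains. As in \cite{GH,Ad}, we verify reflection at $\nu^+$ in a larger model, obtained by a product of collapses depending only on a ladder to $\nu$. But closed forcing can destroy stationary subsets of $\nu^+$. To prevent this, we put the mod finite part of each larger generic into the final model, so that Lemma \ref{lem:graded} applies. A single mod finite generic plays a similar role in \cite{MS,FH}. Here we must arrange this for all $\nu$ at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be given by Theorem \ref{thm:types}. Choose an increasing sequence $\langle\ka_n\mid n<\w\rangle$ of cardinals above $\rho$ that are supercompact in $V_\Lambda$, and let $\sigma$ be its supremum.

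Let $\RR$ be $\Col(\w,\rho)$ followed by the full support iteration of the Laver preparations \cite{La} for the $\ka_n$. We take the first preparation to be countably closed, and the preparation for $\ka_{n+1}$ to be $\ka_n^{++}$-directed closed. After forcing with $\RR$, each $\ka_n$ is supercompact in $V_\Lambda$, indestructibly under $\ka_n$-directed closed forcing in $V_\Lambda$, and $2^{\ka_n}=\ka_n^+$. Also GCH holds at $\sigma$, by Solovay's theorem \cite{So}, and above $\sigma$, since $|\RR|=\sigma^+$.

Let $\alpha$ be the least inaccessible above $\sigma$, and let $\TT$ be given by Theorem \ref{thm:types} for $\alpha$. Force with $\RR\times\Sh(\rho,\alpha,\TT)$, obtaining a generic $R$ and a club $t\subseteq\Lambda$. Add $\sigma$ to $t$ as its least element. Let $V_1=V[R]$. Then $V_1[t]$ has no new sequences of ordinals of length less than $\Lambda$ over $V_1$. In $V_1$ the set $\TT$ is countable, and a limit ordinal has countable cofinality if and only if its cofinality in $V$ is below $\rho$.

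We first choose the measures. For each regular $\theta<\rho$ of $V$, fix an $\RR$-name for an increasing cofinal map $h_\theta\colon\w\to\theta$. Suppose that $a\in V$ is a set of limit cardinals in $(\alpha,\Lambda)$ with order type such a $\theta$. Define $s_a(0)=\sigma$, and let $s_a(k+1)$ be the $h_\theta(k)$-th element of $a$. In $V_1$, let
\[\UU_a=\prod_{k<\w}\Col\big(s_a(k)^{++},s_a(k+1)^+\big).\]
This poset forces that $\sup a$ is a strong limit and is equal to $\sigma^{+\w}$. By Lemma \ref{lem:graded} it preserves $(\sup a)^+$.

Call a normal measure $U$ on $\ka_n$ \emph{suitable for $a$} if $\UU_a\times\CC_{>n}$ forces that $U$ is $(\sup a)^+$-supercompact. Call it \emph{suitable for $\sigma$} if $\CC_{>n}$ forces that it is $\sigma^+$-supercompact. Suitable measures exist, by indestructibility and Lemma \ref{lem:measure}.

Whether $U$ is suitable for $a$ depends only on $\tp_\alpha(a)$, computed in $V$. Indeed, $U$ has an $\RR$-name $\dot U\in V_\alpha$. For $r\in\RR$, the assertion that $r$ forces $\dot U$ to be suitable for $a$ is a statement about $a$ in $V_{\hat a}$, with parameters in $V_\alpha$. Since $\TT$ is countable in $V_1$, we can therefore choose $\langle U_n\mid n<\w\rangle\in V_1$ so that:
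\begin{itemize}
\item for infinitely many $n$, $U_n$ is suitable for $\sigma$;
\item for each $a$ as above with $\tp_\alpha(a)\in\TT$, there are infinitely many $n$ such that $U_n$ is suitable for $a$.
\end{itemize}
Let $\BB\in V_1$ be the forcing of Section \ref{s:prikry} defined from these measures.

Next we collapse the cardinals between the points of $t$. Work in $V_1[t]$. Let $L$ be the set of limit points of $t$ of countable cofinality. For each $\nu\in L$, choose $a_\nu\subseteq t\cap\nu$ as in the definition of $\Sh(\rho,\alpha,\TT)$, and write $s_\nu=s_{a_\nu}$. Let $J$ be the set of all pairs $(b,b')$ of elements of $t$ with $b<b'$, and let
\[\QQ=\prod_{(b,b')\in J}\Col\big(b^{++},(b')^+\big).\]
Let $Q$ be $\QQ$-generic over $V_1[t]$. This forcing collapses far too much, and we keep only part of it.

Let $J^{\mathrm{con}}$ be the set of pairs of consecutive elements of $t$. For $\nu\in L$, let $J_{\nu,k}$ be the set of pairs in $J$ contained in $[s_\nu(k),s_\nu(k+1)]$, and let $J_\nu=\bigcup_kJ_{\nu,k}$. Let $H_\nu$ be the set of $q\in\QQ\uhr J_\nu$ such that, for some $m$, the restriction of $q$ to $\bigcup_{k\geq m}J_{\nu,k}$ belongs to $Q$. Define the intermediate model
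\[V_2=V_1[t]\big[Q\uhr J^{\mathrm{con}},\langle H_\nu\mid\nu\in L\rangle\big].\]
Finally, let $G$ be $\BB$-generic over $V_1[t][Q]$. Our final model is $W=V_2[G]$.

For $b\in t$, let $J^{\leq b}$ be the set of pairs in $J$ with both entries at most $b$, and $J^{\geq b}$ the set of those with both entries at least $b$.

\begin{claim}\label{claim:factor}
\begin{enumerate}
\item For $b\in t$, every $b^+$-sequence of ordinals in $V_2$ lies in $V_1[Q\uhr J^{\leq b}]$.
\item For $\nu\in L$, every $\nu^+$-sequence of ordinals in $V_2$ lies in $V_1[Q\uhr J_\nu]$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $I\subseteq J$ lies in $V_1[t]$, contains $J^{\mathrm{con}}$, and for each $\nu'\in L$ contains all but finitely many of the sets $J_{\nu',k}$. Then the sequence of the $H_{\nu'}$ can be computed from $Q\uhr I$, and so $V_2\subseteq V_1[t][Q\uhr I]$.

The set $I=J^{\leq b}\cup J^{\geq b}$ has this property. By GCH, $\QQ\uhr J^{\leq b}$ has size at most $b^+$, while $\QQ\uhr J^{\geq b}$ is $b^{++}$-closed. So (1) follows from Easton's Lemma and the distributivity of the forcing adding $t$.

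The set $I=J_\nu\cup J^{\geq\nu}$ also has this property. It contains $J^{\mathrm{con}}$ because $s_\nu$ starts at $\min t$ and takes values in $t$. If $\nu'<\nu$, then a tail of $s_{\nu'}$ lies inside a single interval $[s_\nu(k),s_\nu(k+1)]$. If $\nu'>\nu$, then a tail of $s_{\nu'}$ lies above $\nu$. Since $|\QQ\uhr J_\nu|\leq\nu^+$, (2) follows in the same way.
\end{proof}

By (1), $\Lambda$ is inaccessible in $V_2$, and $b^{++}$ remains a cardinal for each $b\in t$. Taking $b=\sigma$, we see that $V_2$ has no new $\sigma^+$-sequences of ordinals over $V_1$. For consecutive $b<b'$ in $t$, all cardinals in $(b^{++},(b')^+]$ are collapsed. So the limit cardinals of $V_2$ between $\sigma$ and $\Lambda$ are exactly the limit points of $t$. By the remarks following Lemma \ref{lem:prikry}, in $W$ we have $\sigma=\aleph_{\w^2}$, the cardinal $\Lambda$ is inaccessible, and the cardinals of countable cofinality in $[\sigma,\Lambda)$ are $\sigma$ and the members of $L$.

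Since $|\BB|=\sigma^+$, the models $W$ and $V_1[G]$ have the same $\sigma^+$-sequences of ordinals. Applying Proposition \ref{prop:delta} in $V_1$, we get $\Delta_{\sigma,\sigma^+}$ in $W$.

Now fix $\nu\in L$. Let $\la=(\nu^+)^{V_1}$ and $V^*=V_1[Q\uhr J_\nu]$.

\begin{claim}\label{claim:outer}
$\Delta_{\sigma,\la}$ holds in $V^*[G]$.
\end{claim}
\begin{proof}
The poset $\QQ\uhr J_{\nu,k}$ is $s_\nu(k)^{++}$-closed, has size $s_\nu(k+1)^+$, and has $\Col(s_\nu(k)^{++},s_\nu(k+1)^+)$ as a factor. By Fact \ref{fact:absorb}, it is equivalent to this factor. So $V^*$ is a generic extension of $V_1$ by $\UU_{a_\nu}$.

This forcing is $\sigma^{++}$-closed, so it changes neither $\BB$ nor $\CC_{>n}$. In $V^*$, the cardinal $\nu=\sigma^{+\w}$ is a strong limit and $\la=\nu^+$. For infinitely many $n$, the measure $U_n$ is suitable for $a_\nu$. Thus Proposition \ref{prop:delta} applies in $V^*$.
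\end{proof}

By Claim \ref{claim:factor}(2), $\la$ remains the successor of $\nu$ in $V_2$, and hence in $W$.

\begin{claim}\label{claim:stat}
Every stationary subset of $\la$ in $V_2$ belongs to $V^*$ and is stationary there.
\end{claim}
\begin{proof}
It belongs to $V^*$ by Claim \ref{claim:factor}(2). The poset $\QQ\uhr J_\nu$ is the graded product of the posets $\QQ\uhr J_{\nu,k}$, and $H_\nu$ determines the induced mod finite generic. By Lemma \ref{lem:graded}, every club of $\la$ in $V^*$ contains a club from $V_1[H_\nu]\subseteq V_2$.
\end{proof}

In $W$, let $S\subseteq\la\cap\cof(<\sigma)$ be stationary, and let $\mathfrak A$ be an algebra on $\la$ with fewer than $\sigma$ operations. Since $|\BB|<\la$, the set $S$ contains a set $S'\in V_2$ which is stationary in $V_2$. By Claim \ref{claim:stat}, $S'$ is stationary in $V^*$, and hence in $V^*[G]$. The algebra $\mathfrak A$ has a $\BB$-name in $V_2$ coded by a $\la$-sequence of ordinals, so $\mathfrak A\in V^*[G]$ by Claim \ref{claim:factor}(2).

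The models $V^*[G]$, $V_1[G]$ and $W$ have the same $\sigma^+$-sequences of ordinals. In particular $S'\subseteq\cof(<\sigma)$ in $V^*[G]$. By Claim \ref{claim:outer}, $V^*[G]$ contains a subalgebra $X$ of $\mathfrak A$, of order type $\aleph_{\w\cdot m+1}$ for some $m<\w$, such that $S'\cap X$ is stationary in $\sup X$. As $|X|<\sigma$, the set $X$ lies in $W$ and has the same properties there. So $\Delta_{\sigma,\la}$ holds in $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Force GCH, apply Theorem \ref{thm:main}, and work in $V_\Lambda^W$, which is a model of ZFC.

(1) Suppose that for each $m\geq m_0$ there is a counterexample $\mathfrak A_m$ to $(\nu^+,\nu)\chang(\aleph_{\w\cdot m+1},\aleph_{\w\cdot m})$. Form an algebra on $\nu^+$ with the following operations:
\begin{itemize}
\item Skolem functions for all the $\mathfrak A_m$;
\item constants for $\nu$ and for all ordinals $\leq\aleph_{\w\cdot m_0}$;
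\item a binary function $e$ such that each $e(\beta,\cdot)$ maps $\beta$ injectively into $\nu$.
\end{itemize}
Let $X$ be a subalgebra of order type $\aleph_{\w\cdot m+1}$. The constants ensure that $m\geq m_0$. The set $X\cap\nu$ is a proper initial segment of $X$, and every proper initial segment of $X$ injects into it. So $|X\cap\nu|=\aleph_{\w\cdot m}$, contradicting the choice of $\mathfrak A_m$.

(2) We use induction on the size $\nu$ of the union. If $\nu<\aleph_{\w^2}$ the statement is trivial. Otherwise, we may assume that the family is $\langle a_\xi\mid\xi<\nu^+\rangle$, with each $a_\xi\subseteq\nu$. If $\cf(\nu)>\w$, then $\nu^+$ many of the sets lie below a single $\gamma<\nu$, and the inductive hypothesis applies. If $\cf(\nu)=\w$, apply (1) to a structure with functions enumerating the sets $a_\xi$. For the resulting $X$ we have $\bigcup_{\xi\in X}a_\xi\subseteq X\cap\nu$ and $|X\cap\nu|<|X|<\aleph_{\w^2}$.
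\end{proof}

\end{document}
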